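\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\title{On the exceptional planes for connected sections of 3-periodic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a direction in which every plane section of a certain $\Z^3$-periodic surface of genus three has at most two components, and the planes with disconnected section form a set of Hausdorff dimension zero. For an arbitrary 3-periodic surface whose sections of a given direction are almost all connected, we prove that the Hausdorff and packing dimensions of this exceptional set add up to at least one. There is no other restriction: every pair $0\le\alpha\le\beta\le1$ with $\alpha+\beta\ge1$ occurs. Our tools are the Rauzy induction and Hopf's theorem on chords of plane continua.
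\end{abstract}

\section{Introduction}
Let $\widehat M\subset\R^3$ be a \emph{triply periodic} surface, that is, the preimage of a closed embedded surface under the projection $\pi:\R^3\to\T^3=\R^3/\Z^3$. Novikov's problem \cite{Nov}, which comes from the conductivity theory of metals, concerns the sections of $\widehat M$ by the parallel planes
$$\Pi_t=\{x\in\R^3:\langle H,x\rangle=t\},\qquad t\in\R .$$
Our surfaces are smooth or polyhedral. A plane is \emph{singular} if it is tangent to $\widehat M$ or, in the polyhedral case, contains a vertex. We assume that only countably many planes $\Pi_t$ are singular. This is automatic for polyhedral and real analytic surfaces.

By the work of A.~Zorich \cite{Zor} and I.~Dynnikov \cite{D97}, the unbounded components of the sections typically stay close to straight lines. Dynnikov also discovered \emph{chaotic} sections, in which the projection of a component to $\T^3$ fills a subsurface of genus greater than one. He conjectured in \cite{D08} that in genus three almost every chaotic section is a single curve. A.~Skripchenko \cite{S} proved this for two self-similar examples. Thus there are $\widehat M$ and $H$ such that $\widehat M\cap\Pi_t$ is connected for almost all $t$. Dynnikov and Skripchenko then explained the role of self-similarity, and found other examples in which typical sections have infinitely many components \cite{DS14,DS15}.

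We determine how far ``almost all'' in Skripchenko's theorem can be strengthened.

\begin{definition}
The \emph{exceptional set} $E=E(\widehat M,H)$ is the set of $t\in\R$ for which $\widehat M\cap\Pi_t$ does not consist of exactly one connected component.
\end{definition}

In genus three, exceptional planes correspond to leaves with more than one end in a band complex of thin type, and there are uncountably many such leaves \cite{BF,Gab}. In the self-similar case the Hausdorff dimension of the corresponding limit set was studied by T.~Coulbois \cite{Cou}; see also \cite{DS14}. For the two examples of \cite{S}, the growth rates computed there give upper bounds of about $0.66$ and $0.82$.

All our examples use one surface, the regular skew polyhedron $\cC=\{4,6\,|\,4\}$. Let $N_-$ be the set of points of $\R^3$ with at least two coordinates in $[0,\frac12]+\Z$, and let $N_+=N_-+(\frac12,\frac12,\frac12)$. Then $\cC=N_-\cap N_+$. This surface is centrally symmetric, $\pi(\cC)$ has genus three, and its chaotic directions were described by R.~De Leo and Dynnikov \cite{DD}.

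A \emph{gauge} is a continuous increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$, and $\mathcal H^\varphi$ is the associated Hausdorff measure. We write $\dimH$ and $\dimP$ for the Hausdorff and packing dimensions.

\begin{theorem}\label{T1}
There is a chaotic direction $H$ such that every plane orthogonal to $H$ meets $\cC$ in at most two connected components, and $\dimH E(\cC,H)=0$. For any given gauge $\varphi$ one can require in addition that $\mathcal H^\varphi(E)=0$. The chaotic directions with $\mathcal H^\varphi(E)=0$ form a dense $G_\delta$ subset of the set of all chaotic directions of $\cC$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\widehat M$ be any triply periodic surface, and suppose that $E=E(\widehat M,H)$ has Lebesgue measure zero. Then
$$\dimH E+\dimP E\ge1 .$$
If moreover $|\langle H,n\rangle|\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all $n\in\Z^3\setminus\{0\}$, then $\dimH E\ge1/\tau$.
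\end{theorem}

\begin{theorem}\label{T3}
Let $0\le\alpha\le\beta\le1$ and $\alpha+\beta\ge1$. For a dense set of chaotic directions $H$ of $\cC$, every section has at most two components, almost every section is connected, and
$$\dimH E(\cC,H)=\alpha,\qquad \dimP E(\cC,H)=\beta .$$
\end{theorem}

So, among all surfaces and directions satisfying the conclusion of Skripchenko's theorem, the pairs $(\dimH E,\dimP E)$ fill exactly the triangle with vertices $(0,1)$, $(\frac12,\frac12)$, $(1,1)$. The least packing dimension is $\frac12$. In particular, no surface of any genus allows ``two'' in Theorem~\ref{T1} to be replaced by ``one''.

\begin{remark}
If the coordinates of $H$ are algebraic and rationally independent, any $\tau>2$ is admissible by Schmidt's theorem \cite{Sch}. Hence examples built from eigenvectors of integer matrices, as in \cite{S}, always have $\dimH E\ge\frac12$.
\end{remark}

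\begin{remark}
Like the surfaces of \cite{S}, the surface $\cC$ is piecewise linear. For fixed $H$ it can be smoothed without changing the topology of the foliation by sections \cite{DS15}. We do not determine which pairs $(\alpha,\beta)$ occur on another prescribed surface, such as $\cos2\pi x+\cos2\pi y+\cos2\pi z=0$.
\end{remark}

\begin{remark}
Similar phenomena are known for $\alpha\beta$-sets, the subsets of the circle in which every point can be moved within the set by one of two given rotations. Y.~Katznelson \cite{Kat} found a closed one of Hausdorff dimension zero. D.-J.~Feng and Y.~Xiong \cite{FX} proved that for independent rotations the lower box dimension is at least $\frac12$, and M.~Hochman \cite{Hoc} showed that this is sharp. The idea of using a difference set in Theorem~\ref{T2} is taken from \cite{FX}.
\end{remark}

In Section 2 we study the interval identification systems associated with $\cC$, and for a special family of them we find an exact recursion for the obstruction to connectedness. In Section 3 we pass to plane sections and prove Theorem~\ref{T2}. In Section 4 we estimate the dimensions and prove Theorems~\ref{T1} and~\ref{T3}.

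\section{Interval Identification Systems}
For a triple $w=(w_1,w_2,w_3)$ of positive numbers put
$$\omega=w_1+w_2+w_3,\qquad H_i=\omega-w_i,$$
$$\Lambda=\Z H_1+\Z H_2+\Z H_3,\qquad \Lambda'=\Z w_1+\Z w_2+\Z w_3=\Lambda\cup(\omega+\Lambda).$$
Note that $2\omega=H_1+H_2+H_3\in\Lambda$.

\begin{definition}
The system $S(w)$ has support $[0,\omega]$ and identifications $[0,w_i]\leftrightarrow[H_i,\omega]$, $i=1,2,3$. Two points of the support are \emph{adjacent} if they differ by some $H_i$, and $\sim$ is the equivalence relation generated by adjacency. For $t\notin\Lambda'$, the graph $\Gamma_t(w)$ has vertex set $(t+\Lambda)\cap(0,\omega)$ and edges joining adjacent points. Its number of components is denoted by $\nu(t)$.
\end{definition}

Unless stated otherwise, we consider only points outside the countable group $\Lambda'$. The reflection $x\mapsto\omega-x$ is a symmetry of $S(w)$.

If $w_1>w_2+w_3$, a step of the \emph{Rauzy induction} replaces $w$ by $w'=(w_1-w_2-w_3,w_2,w_3)$; the other two coordinates are treated in the same way. The step replaces $H$ by $(H_1,H_2-H_1,H_3-H_1)$ and $\omega$ by $w_1=\omega-H_1$. It therefore preserves $\Lambda$ and $\omega+\Lambda$.

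Let $\cR$ be the set of triples for which the induction goes on forever and decreases each coordinate infinitely often. For such triples all coordinates tend to zero under the induction. We use the following known facts.
\begin{enumerate}
\item[(F1)] Up to the signs of the coordinates, the chaotic directions of $\cC$ are the vectors $H$ that come from $w\in\cR$. For $w\in\cR$, the projective triangle of triples with the same first $m$ steps as $w$ shrinks to $w$ as $m\to\infty$ \cite{DD}.
\item[(F2)] For $w\in\cR$ the numbers $H_1,H_2,H_3$ are rationally independent, and the set $\Lambda\cap[0,\omega)$ is connected by adjacency \cite{BJJP}.
\end{enumerate}
In the language of \cite{BJJP}, $\Gamma_t$ is an arithmetical discrete plane of critical thickness. A criterion for its connectedness in terms of a numeration system is given in \cite{DLV}. The next proposition is a form of the standard renormalization of these planes.

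\begin{proposition}\label{P1}
Let $w_1>w_2+w_3$. Put $\rho(x)=x$ for $x<w_1$ and $\rho(x)=x-H_1$ for $x>w_1$. Then $\rho$ maps $\Gamma_t(w)$ onto $\Gamma_t(w')$ by contracting pairwise disjoint edges. In particular, $\nu(t)$ is unchanged.

If $w\in\cR$, then $\Gamma_t(w)$ is a forest, and two vertices are equivalent if and only if their images coincide after finitely many steps.
\end{proposition}
\begin{proof}
The edges $\{x,x+H_1\}$ with $w_1'<x<w_1$ are disjoint and are contracted. Those with $x<w_1'$ are unchanged. For $j=2,3$ and $x<w_j$, the edge $\{x,x+H_j\}$ goes to $\{x,x+H_j-H_1\}$. This gives each edge of $\Gamma_t(w')$ exactly once.

An edge keeps its left endpoint until it is contracted. For $w\in\cR$ the supports shrink to $0$, so every edge is eventually contracted. Hence equivalent points eventually merge. Since each step is a homotopy equivalence, there are no cycles.
\end{proof}

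\begin{definition}
For $\{i,j,k\}=\{1,2,3\}$ put
$$B_k=\{s\in(0,w_k)\setminus\Lambda':\ w_i+s\not\sim w_j+s\},\qquad B=B_1\cup B_2\cup B_3 .$$
A pair $\{w_i+s,w_j+s\}$ with $s\in B_k$ is called \emph{split}. The set of all points that belong to split pairs is denoted by $P$.
\end{definition}

The reflection takes split pairs to split pairs, so $B_k$ is invariant under $s\mapsto w_k-s$.

\begin{proposition}\label{P2}
Let $w\in\cR$. If $\nu(t)>1$, then every component of $\Gamma_t$ meets $P$. Consequently $\nu(t)>1$ if and only if $t\in\omega+B+\Lambda$.
\end{proposition}
\begin{proof}
Write two points of the support that differ by $w_i-w_j$ as $w_i+s$ and $w_j+s$. If $s<0$, both are adjacent to $\omega+s$. If $s>w_k$, both are adjacent to $s-w_k$. So they are either equivalent or form a split pair.

Assume $w_1>w_2>w_3$. The group $\Lambda$ is generated by
$$g_1=w_2+w_3,\qquad g_2=w_1-w_2,\qquad g_3=w_2-w_3,$$
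and $g_i+g_j<\omega$ for $i\ne j$. We claim that any two vertices $x,y$ of $\Gamma_t$ can be joined inside $(0,\omega)$ by steps $\pm g_i$. Write $y-x=\sum m_ig_i$ and use induction on $\sum|m_i|$. If no two of the $m_i$ have opposite signs, we move monotonically. If $m_i>0>m_j$, then one of $x+g_i$ and $x-g_j$ lies in $(0,\omega)$, and we move there.

Each step either joins equivalent points or is a split pair. This proves the first assertion. The second follows because $w_i\in\omega+\Lambda$.
\end{proof}

We now introduce our family. Given integers $K_n\ge3$, $n\ge0$, choose positive numbers $a_n,b_n$ with $a_0=1$ and
\begin{equation}\label{rec}
a_n=K_n(b_n+a_{n+1})+b_{n+1},\qquad b_n=a_{n+1}+b_{n+1}+a_{n+2}.
\end{equation}
To obtain them, solve \eqref{rec} backwards from a positive triple at level $m$, normalize by $a_0=1$, and take a diagonal limit as $m\to\infty$. The limit is positive. Indeed, $a_n=0$ would give $b_n=a_{n+1}=0$ and then $a_0=0$, while $b_n\ge a_{n+1}$. Put
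$$w^{(n)}=(a_n,b_n,a_{n+1}),\qquad p_n=b_n+a_{n+1},\qquad q_n=a_{n+1}+b_{n+1}.$$
Since $p_n=2a_{n+1}+p_{n+1}$ lies between $2a_{n+1}$ and $3a_{n+1}$, we have
\begin{equation}\label{ratio}
2K_n<a_n/a_{n+1}<4K_n .
\end{equation}
Up to the order of coordinates, $w^{(n+1)}$ is obtained from $w^{(n)}$ by $K_n$ steps in the first coordinate and one step in the second. Thus $w^{(0)}\in\cR$. In the notation of \cite{DS15} it corresponds to the sequence $K_0,1,K_1,1,\dots$

Let $\rho_n$ be the composition of the maps $\rho$ for these $K_n+1$ steps. Denote the sets $B_1$, $B_2$, $P$ of the system $S(w^{(n)})$ by $X_n$, $Y_n$, $P_n$.

\begin{proposition}\label{P3}
The set $B_3$ of $S(w^{(n)})$ equals $X_{n+1}$, and
\begin{align}
X_n&=\bigcup_{j=0}^{K_n}(jp_n+Y_{n+1})\ \cup\ \bigcup_{j=0}^{K_n-1}(jp_n+q_n+X_{n+2}),\label{X}\\
Y_n&=X_{n+2}\ \cup\ \bigl(X_{n+1}\cap(p_{n+1},a_{n+1})\bigr)\ \cup\ (q_n+X_{n+2}).\label{Y}
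\end{align}
Moreover, $\rho_n(P_n)\subset P_{n+1}$.
\end{proposition}
\begin{proof}
Write $w^{(n)}=(a,b,c)$, $w^{(n+1)}=(c,d,e)$, $K=K_n$ and $p=b+c$, so that
$$a=Kp+d,\qquad b=c+d+e,\qquad c>d+e,\qquad d>e .$$
The first $K$ steps lead to $S(d,b,c)$ and send a point $x>d$ to its representative modulo $p$ in $(d,p+d)$. The last step subtracts $c+d$ from the points greater than $b$. This gives the following table. In its last four rows $s=jp+\sigma\in(0,a)$ with $0<\sigma<p$.
$$
\begin{array}{r|c|l|l}
&\text{pair}&\text{range}&\text{image under }\rho_n\\ \hline
1&\{a+s,b+s\}&0<s<c&\{d+s,e+s\}\\ \hline
2&\{a+s,c+s\}&0<s<e&\{d+s,c+s\}\\
3&&e<s<d+e&\text{equivalent points}\\
4&&d+e<s<c&\{d+s,s-d\}\\
5&&c<s<c+d&\text{equivalent points}\\
6&&s=c+d+z,\ 0<z<e&\{d+z,c+z\}\\ \hline
7&\{b+s,c+s\}&0<\sigma<d&\{e+\sigma,c+\sigma\}\\
8&&d<\sigma<c+d&\text{equivalent points}\\
9&&\sigma=c+d+z,\ 0<z<e&\{d+z,c+z\}\\
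10&&b<\sigma<p&\text{equivalent points}
\end{array}
$$
In row 3 the images are $d+s$ and $c+s$, and both are adjacent to $s-e$ in $S(c,d,e)$. In row 8 the first $K$ steps give $b+\sigma$ and $c+\sigma$, and both are adjacent to $\sigma-d$ in $S(d,b,c)$. Rows 5 and 10 follow from these by the symmetries $s\mapsto b-s$ and $s\mapsto a-s$.

The map $\rho_n$ preserves equivalence and inequivalence. So row 1 gives $B_3=X_{n+1}$, for every $n$. Therefore the pair in row 2 is split if and only if $s\in X_{n+2}$, and the pairs in rows 6 and 9 are split if and only if $z\in X_{n+2}$. In row 7 the condition is $\sigma\in Y_{n+1}$. In row 4 the point $s-d$ is adjacent to $e+s$, so the condition is $s\in X_{n+1}$. This proves \eqref{X} and \eqref{Y}.

Except in row 4, the image of a split pair is a split pair. In row 4 we have $s\in X_{n+1}$, and hence $s-d-e\in X_{n+1}$ by the periodicity in \eqref{X}. So both $d+s$ and $s-d=e+(s-d-e)$ belong to $P_{n+1}$.
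\end{proof}

\begin{proposition}\label{P4}
No component of $\Gamma_t(w^{(0)})$ has more than two ends. If some component has two ends, then $\nu(t)=1$.
\end{proposition}
\begin{proof}
We keep the notation of the previous proof, with $\omega=(K+1)p+d$. The edges of length $p$ arrange the points of $S(a,b,c)$ into chains $\sigma,\sigma+p,\dots$ with \emph{bottom} $\sigma\in(0,p)$ and \emph{top} in $(\omega-p,\omega)$. Every other edge joins a bottom to a top. A bottom $\sigma$, and likewise a top $\omega-\sigma$, has valence $3$, $2$ or $1$ according as $\sigma$ lies in $(0,c)$, $(c,b)$ or $(b,p)$. All other points have valence two.

Suppose that three rays, disjoint apart from their origin, start at a vertex $x$ of $\Gamma_t(w^{(0)})$. By Proposition~\ref{P1}, all images of $x$ have the same property. After a reflection we may assume $x<a_1$. If $x<c=a_{n+1}$ at level $n$, then $\rho_n(x)=x$. The trivalent points of $S(c,d,e)$ lie in $(0,e)\cup(c+d,b)$, so $x<e=a_{n+2}$. By induction $x<a_n$ for all $n$, which is impossible.

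Next we show that no point of $P_n$ lies on a \emph{line}, meaning a bi-infinite simple path. By the reflection it suffices to consider the smaller point of a split pair. It belongs to $c+X_n$, $c+Y_n$ or $b+X_{n+1}$. By \eqref{X} and \eqref{Y} it has the form $\sigma+jp$, where either
$$c<\sigma<c+d,\quad 0\le j\le K,\qquad\text{or}\qquad b<\sigma<p,\quad 0\le j<K .$$
In both cases the top of its chain is $\sigma+Kp$. In the first case the distance from the top to $\omega$ lies in $(b,b+d)$, so the top has valence one, and all other points of the chain have valence two. In the second case the bottom has valence one, and our point is not the top. In neither case can a line pass through the point.

Finally, suppose that $\nu(t)>1$ and some component contains a line. Take $x$ on this line and, by Proposition~\ref{P2}, a point $y\in P_0$ with $y\sim x$. At some level $n$ the images of $x$ and $y$ coincide. The common image lies on a line by Proposition~\ref{P1}, and in $P_n$ by Proposition~\ref{P3}. This is a contradiction.
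\end{proof}

\section{Plane Sections of Triply Periodic Surfaces}
We first apply these results to $\cC$. The description of its sections by the graphs $\Gamma_t$ is due to Dynnikov and Skripchenko \cite{DS15}, and we recall it in the proof.

\begin{proposition}\label{P5}
Let $w\in\cR$ and $H=(H_1,H_2,H_3)$. The section $\cC\cap\Pi_t$ is connected for $t\in\Lambda'$, and has $\nu(t)+\nu(t+\omega)-1$ components for $t\notin\Lambda'$. In particular,
$$E(\cC,H)=B+\Lambda',$$
and for each $t$ the number of components is invariant under the Rauzy induction. If $w=w^{(0)}$, this number is at most two.
\end{proposition}
\begin{proof}
Let $Q=[0,\frac12]^3$, and let $e_1,e_2,e_3$ be the standard basis. The set $N_-$ is the union of the \emph{nodes} $Q+n$ and the \emph{links} $Q+n+e_i/2$, $n\in\Z^3$. Distinct links meet only in nodes. Put $x=t-\langle H,n\rangle$. The plane $\Pi_t$ meets the node $Q+n$ when $x\in[0,\omega]$, and the link $Q+n+e_i/2$ when $x\in[H_i/2,\omega+H_i/2]$. It meets the two faces by which this link is attached to nodes when $x\in[H_i/2,\omega]$ and $x\in[H_i,\omega+H_i/2]$, respectively.

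Since $H_i<\omega$, each nonempty section of a link is attached to at least one node. It joins two nodes exactly when $x$ and $x-H_i$ both lie in $[0,\omega]$. All these sections are convex. Hence the components of $N_-\cap\Pi_t$ correspond to the equivalence classes in $(t+\Lambda)\cap[0,\omega]$. For $t\notin\Lambda'$ the set $N_-\cap\Pi_t$ is a thickening of $\Gamma_t$: it has a disc for each vertex, a strip for each edge, and some discs attached along a single side. For $t\in\Lambda'$ it is connected, by (F2) and the reflection. The set $N_+\cap\Pi_t$ is a translate of $N_-\cap\Pi_{t+\omega}$.

The Mayer--Vietoris sequence of the plane gives
$$\widetilde H_0(\cC\cap\Pi_t)\cong\widetilde H_0(N_-\cap\Pi_t)\oplus\widetilde H_0(N_+\cap\Pi_t).$$
This yields the number of components, and Proposition~\ref{P2} then yields the formula for $E$.

Now let $w=w^{(0)}$ and $t\notin\Lambda'$. The section is a locally finite union of disjoint curves. The regions into which they cut the plane are the vertices of a tree whose edges are the curves. A thickened tree with at most one end has one boundary curve, and a thickened tree with two ends has two. So by Proposition~\ref{P4} the tree of regions is a path. If there were at least three curves, it would contain four consecutive regions. The second of them would be a thickened tree with two ends, and the fourth would be another region on the same side of $\cC$. This contradicts Proposition~\ref{P4}.
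\end{proof}

We turn to arbitrary surfaces. We need two classical results.
\begin{itemize}
\item Hopf's chord theorem \cite{Hopf}: if a compact connected subset of the plane contains two points differing by a vector $z$, then for each integer $m\ge1$ it contains two points differing by $z/m$.
\item Tricot's inequality \cite{Tri}: $\dimH(F\times F')\le\dimH F+\dimP F'$ for $F,F'\subset\R$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $F$ be the union of $E$ and the countable set of $t$ for which $\Pi_t$ is singular. It suffices to prove the estimates for $F$. Note that a compact arc of a nonsingular section has a bounded product neighborhood in $\widehat M$, which each parallel plane either misses or meets in one arc.

Fix $t_0\notin F$, and let $\gamma$ be the single curve $\widehat M\cap\Pi_{t_0}$. Take $x_0\in\gamma$. For some $\varepsilon>0$, the curve $\gamma$ passes within distance one of $x_0+n$ whenever $n\in\Z^3$ and $|\langle H,n\rangle|<\varepsilon$. By uniform recurrence of translations of $\T^3$, every point of $\Pi_0$ is at bounded distance from such a vector $n$. Hence for some $R$ the open $R$-neighborhood of $\gamma$ in $\Pi_{t_0}$ is the whole plane. In particular, $\gamma$ is a properly embedded line. Also,
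\begin{equation}\label{irr}
\langle H,n\rangle\ne0\quad\text{for all }n\in\Z^3\setminus\{0\},
\end{equation}
since otherwise $\gamma$ would be invariant under a translation and would lie in a strip.

Cut $\gamma$ at $x_0$ into two closed rays $\gamma_+,\gamma_-$, and let $O_+,O_-$ be their open $R$-neighborhoods in $\Pi_{t_0}$. These are connected and cover the plane. By the Mayer--Vietoris sequence, $W=O_+\cap O_-$ is path connected. Every circle centered at $x_0$ meets both $O_+$ and $O_-$, and hence meets $W$. So we can choose paths $\eta_j\subset W$ such that their distances from $x_0$, and the distances between their endpoints, tend to infinity.

Let $\Omega\subset\T^3$ be the compact set of all limits of sequences $\pi(x_j)$ with $x_j\in W$ and $|x_j|\to\infty$. We claim that
\begin{equation}\label{Om}
\langle H,x\rangle\in F\quad\text{whenever }\pi(x)\in\Omega .
\end{equation}
Indeed, let $x_j-n_j\to x$, where $x_j\in W$, $n_j\in\Z^3$ and $|n_j|\to\infty$. Choose $y_j^\pm\in\gamma_\pm$ within distance $R$ of $x_j$. Along a subsequence, $y_j^\pm-n_j$ converge to points $y^\pm$ of the section through $x$. If $\langle H,x\rangle\notin F$, then $y^+$ and $y^-$ lie on one compact arc of this section. Its product neighborhood shows that for large $j$ the points $y_j^+$ and $y_j^-$ are joined by an arc of $\gamma$ at bounded distance from $n_j$. But this arc passes through $x_0$, a contradiction.

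Let $z_j$ be the difference of the endpoints of $\eta_j$. We may assume that $z_j/|z_j|$ converges to a unit vector $v$. For $\sigma>0$, Hopf's theorem gives two points of $\eta_j$ differing by $z_j/\lfloor|z_j|/\sigma\rfloor$, and this vector tends to $\sigma v$. Therefore $\pi(\sigma v)\in\Omega-\Omega$. The set $\Omega-\Omega$ is closed and symmetric, so it contains the closure of $\pi(\R v)$. This closure is $\pi(Z)$ for a nonzero rational subspace $Z\subset\R^3$. By \eqref{irr}, the function $\langle H,\cdot\rangle$ takes all real values on $Z$. Each vector of $Z$ is a difference of two points of $\pi^{-1}(\Omega)$, so \eqref{Om} gives
$$F-F=\R .$$
Hence $1\le\dimH(F\times F)\le\dimH F+\dimP F$.

For the second assertion, let $I_j$ be the set of $n\in\Z^3$ such that $n+[0,1]^3$ meets $\eta_j$. Let $\mu_j$ be the uniform probability measure on the numbers $t_0-\langle H,n\rangle$, $n\in I_j$. These numbers are bounded, and by \eqref{Om} a weak limit $\mu$ of the $\mu_j$ is supported in $F$.

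Let $J$ be an open interval of small length $\delta$. The vectors $n\in I_j$ with $t_0-\langle H,n\rangle\in J$ are at mutual distances at least $D=(c/\delta)^{1/\tau}$. The open balls of radius $D/2$ about them are disjoint. For large $j$ each of these balls contains at least $D/10$ elements of $I_j$, because $\eta_j$ passes near its center and leaves it. Thus $\mu_j(J)\le10/D$, and so $\mu(J)\le10(\delta/c)^{1/\tau}$. The mass distribution principle gives $\dimH F\ge1/\tau$.
\end{proof}

\section{Main Results}
By Proposition~\ref{P5}, the set $E(\cC,H)$ is a countable union of translates of $B$. So it remains to estimate the size of $B$ for $w=w^{(0)}$.

Take real numbers $\kappa_n\ge1$ tending to infinity, and put $K_n=\lceil e^{\kappa_n}\rceil$. Define
$$L_n=\sum_{i<n}\kappa_i,\qquad V_n=\sum_{i<n,\ i\text{ even}}\kappa_i,\qquad U_n=\max_I\sum_{i\in I}\kappa_i,$$
where $I$ runs over the subsets of $\{0,\dots,n-1\}$ that contain no two consecutive integers. We have $V_n\le U_n$ and $n=o(L_n)$. By \eqref{ratio},
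\begin{equation}\label{size}
8^{-n}e^{-L_n}\le a_n\le e^{-L_n}.
\end{equation}

\begin{proposition}\label{P6}
The set $B$ has Lebesgue measure zero. There is an absolute constant $C\ge1$ such that, for each $n\ge3$, the set $B$ is covered by at most $C^ne^{U_{n-1}}$ intervals of length $a_n$ together with at most $C^ne^{U_n}$ intervals of length $a_{n+1}$. Furthermore,
\begin{gather}
\liminf_{n\to\infty}\frac{V_n}{L_n}\le\dimH B\le\liminf_{n\to\infty}\max\Bigl(\frac{U_{n-1}}{L_n},\frac{U_n}{L_{n+1}}\Bigr),\label{dH}\\
\limsup_{m\to\infty}\frac{V_{2m+1}}{L_{2m+1}}\le\dimP B\le\limsup_{n\to\infty}\frac{U_n}{L_n}.\label{dP}
\end{gather}
\end{proposition}
\begin{proof}
\emph{Upper bounds.} By \eqref{X} and \eqref{Y}, the set $X_i$ is covered by $3K_i$ translates of $X_{i+2}$ and $3K_i$ translates of $X_{i+3}$. Let $\theta=\sup_i|X_i|/a_i$, where $|\cdot|$ is outer Lebesgue measure. Then $|X_i|\le6K_ia_{i+2}\theta\le a_i\theta/2$ by \eqref{ratio}, so $\theta=0$. The set $B=X_0\cup Y_0\cup X_1$ is covered by $X_0$, $X_1$ and two translates of $X_2$, so it is null.

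Starting from these four sets, apply the covering rule to every translate of $X_i$ with $i<n$, until only the indices $n$, $n+1$, $n+2$ remain. The indices used on the way to a final set form a subset $I\subset\{0,\dots,n-1\}$ without consecutive elements. If the final index is $n$, then $n-1\notin I$. There are at most $2^n$ subsets $I$, and each accounts for at most $4\prod_{i\in I}3K_i$ final sets. This gives the stated cover. Together with \eqref{size}, it gives the upper bound in \eqref{dH}.

Let $\limsup U_n/L_n<\xi\le1$ and $a_{n+1}\le\delta\le a_n$. The least number $N(\delta)$ of intervals of length $\delta$ covering $B$ is at most $C^n(2e^{U_{n-1}}a_n/\delta+e^{U_n})$. Since $a_n/a_{n+1}\le8e^{\kappa_n}$ and $U_{n-1}+\kappa_n\le U_{n+1}$, we get
$$N(\delta)\,\delta^\xi\le C^n\bigl(16e^{U_{n+1}}a_{n+1}^\xi+e^{U_n}a_n^\xi\bigr)\longrightarrow0 .$$
So the upper box dimension of $B$, and hence $\dimP B$, is at most $\xi$.

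\emph{Lower bounds.} Consider the Cantor set
$$A=\Bigl\{\sum_{m\ge0}(j_mp_{2m}+q_{2m}):\ j_m\in\Z,\ 0\le j_m<K_{2m}\Bigr\}.$$
Its $m$-th generation consists of disjoint intervals of length $a_{2m}$. Each of them contains $K_{2m}$ intervals of the next generation, placed with period $p_{2m}>a_{2m+1}$.

Let $s\in A\setminus\Lambda'$, and let $s_m\in(0,a_{2m})$ be the tail of its series starting from the index $m$. By rows 9 and 1 of the table, $\rho_{2m+1}\circ\rho_{2m}$ maps
$$\{b_{2m}+s_m,\ a_{2m+1}+s_m\}\quad\text{to}\quad\{b_{2m+2}+s_{m+1},\ a_{2m+3}+s_{m+1}\}.$$
So the images of $b_0+s$ and $a_1+s$ never coincide, and $s\in X_0$ by Proposition~\ref{P1}. Thus $A\setminus\Lambda'\subset B$, and it suffices to estimate the dimensions of $A$.

Let $\mu$ be the measure on $A$ for which the digits $j_m$ are independent and uniform. An interval $J$ of length $\delta\le a_{2m}$ meets at most three intervals of generation $m$, so
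$$\mu(J)\le\frac{3(\delta/a_{2m+1}+2)}{K_0K_2\cdots K_{2m}} .$$
By \eqref{ratio} this gives
$$\mu(J)\le\begin{cases}9e^{-V_{2m+2}}&\text{if }a_{2m+2}\le\delta\le a_{2m+1},\\[2pt] 36\,(\delta/a_{2m})\,e^{-V_{2m}}&\text{if }a_{2m+1}\le\delta\le a_{2m}.\end{cases}$$
If $0<\xi<\liminf V_n/L_n$, then $e^{-V_n}\le a_n^\xi$ for large $n$, and in both cases $\mu(J)\le36\delta^\xi$. This proves the lower bound in \eqref{dH}.

Finally, take $\delta=a_{2m+1}$ and note that $V_{2m+2}=V_{2m+1}$. We see that the upper local dimension of $\mu$ is everywhere at least $\limsup V_{2m+1}/L_{2m+1}$. Such a bound is also a lower bound for $\dimP A$ \cite[Proposition 2.3]{Fal}.
\end{proof}

We shall use the following consequence of (F1) and Proposition~\ref{P5}.
\begin{enumerate}
\item[(D)] Fix a sequence $(K_n)$. The triples that the Rauzy induction takes to $w^{(0)}$ in finitely many steps are projectively dense in $\cR$. All of them have the same exceptional set as $w^{(0)}$, and all their sections have at most two components.
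\end{enumerate}
The reflections $x_i\mapsto\frac12-x_i$ preserve $\cC$, so it is enough to consider directions with positive coordinates.

\begin{proof}[Proof of Theorem~\ref{T1}]
Given $\varphi$, choose $\kappa_0,\kappa_1,\dots$ in turn so large that $\kappa_{n-1}\ge n$ and
$$C^ne^{L_{n-1}}\varphi(e^{-L_n})\le1/n\qquad(n\ge1).$$
For the cover in Proposition~\ref{P6}, the sum of the values of $\varphi$ on the lengths is at most $2/n$. Hence $\mathcal H^\varphi(B)=\mathcal H^\varphi(E)=0$. If we first enlarge $\varphi$ so that $\varphi(r)\ge1/\log(1/r)$ near zero, we also get $\dimH E=0$. By Proposition~\ref{P5}, every section has at most two components.

By (D), the directions with $\mathcal H^\varphi(E)=0$ are dense. To see that they form a $G_\delta$ set, let $G_m$ be the interior, relative to $\cR$, of the set of $w$ for which $B$ has a cover by intervals $J$ with $\sum\varphi(|J|)<1/m$. On $\bigcap_mG_m$ we have $\mathcal H^\varphi(B)=0$.

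Conversely, let $w\in\cR$ and $\mathcal H^\varphi(B)=0$. Call $s\in(0,w_k)$, possibly in $\Lambda'$, \emph{good} if $w_i+s$ and $w_j+s$ are joined by a chain of steps $\pm H_l$ inside the open interval $(0,\omega)$. By rational independence, the steps of such a chain add up to $H_i-H_j$ identically in $w$. So the same chain works for all nearby $(w,s)$. In particular, the points of $[0,w_k]$ that are not good form a compact subset of $B_k\cup\Lambda'$. Cover it by open intervals with $\sum\varphi(|J|)<1/(3m)$. The rest of $[0,w_k]$ is a compact set of good points, and it remains good for all nearby $w$. Hence the same intervals cover $B_k$ for all nearby $w$, and $w\in G_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By (D) and Proposition~\ref{P6}, it suffices to find one sequence $(\kappa_n)$ with $\dimH B=\alpha$ and $\dimP B=\beta$. Choose $(\alpha_j,\beta_j)\to(\alpha,\beta)$ with $0<\alpha_j<\beta_j<1$ and $\alpha_j+\beta_j>1$. Put
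$$r_j=\frac{\alpha_j}{1+\alpha_j-\beta_j},\qquad u_j=\frac j{1-r_j}.$$
Then $\alpha_j<r_j<\beta_j$ and $r_j>\frac12$.

We build the sequence in stages $j=1,2,\dots$, each made of pairs $(\kappa_{2m},\kappa_{2m+1})$. Stage $j$ begins with a run of equal pairs $(r_ju_j,\,(1-r_j)u_j)$. Let $n=n_j$ be the even index that follows this run, and put $T=L_n$. The stage ends with one more pair $(\kappa_n,\kappa_{n+1})$, defined by
$$L_{n+1}=\frac{r_j}{\alpha_j}\,T,\qquad L_{n+2}=\frac{\beta_j}{\alpha_j}\,L_{n+1}.$$
Equivalently,
$$\kappa_n=(\beta_j-\alpha_j)L_{n+1},\qquad \kappa_{n+1}=\frac{\beta_j-\alpha_j}{\alpha_j}\,L_{n+1}>\kappa_n .$$
We make the run so long that $\kappa_n\ge j$, that $u_{j+1}\le T/j$, and that the sum of all terms of the earlier stages is at most $T/j$. All terms of stage $j$ are then at least $j$, so the sequence tends to infinity.

A pair increases $V$ by its first term, and increases $U$ by at most its larger term. In a run the first term is the larger one. So, with errors at most $T/j$,
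\begin{equation}\label{st}
V_n\approx U_n\approx r_jT=\alpha_jL_{n+1},\qquad V_{n+1}\approx U_{n+1}\approx\beta_jL_{n+1}=\alpha_jL_{n+2}.
\end{equation}
Evaluating \eqref{dH} and \eqref{dP} along the odd indices $n_j+1$, we obtain $\dimH B\le\alpha$ and $\dimP B\ge\beta$.

For the opposite inequalities we must show that, along all indices $i\to\infty$,
\begin{equation}\label{all}
\alpha-o(1)\le V_i/L_i\le U_i/L_i\le\beta+o(1).
\end{equation}
For $i=n+1$ this follows from \eqref{st}. For $i=n+2$ we have $V_{n+2}=V_{n+1}\ge\alpha_jL_{n+2}-T/j$ and
$$U_{n+2}\le U_n+\kappa_{n+1}\le\frac{\alpha_j^2+\beta_j-\alpha_j}{\beta_j}\,L_{n+2}+\frac Tj\le\beta_jL_{n+2}+\frac Tj .$$
The last inequality is equivalent to $(\beta_j-\alpha_j)(\alpha_j+\beta_j-1)\ge0$.

In the next run, each pair adds $u_{j+1}$ to $L$, adds $r_{j+1}u_{j+1}$ to $V$, and adds at most $r_{j+1}u_{j+1}$ to $U$. Since $\alpha_{j+1}<r_{j+1}<\beta_{j+1}$, the estimate \eqref{all} persists at the even indices of this run. At the odd indices the additional error is at most $u_{j+1}\le T/j\le L_i/j$. This proves \eqref{all}, and Proposition~\ref{P6} gives $\dimH B\ge\alpha$ and $\dimP B\le\beta$.
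\end{proof}

\end{document}
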